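\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:three}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\cdel}{c_{\mathrm{Del}}}

\title{Delegation with Costly Inspection, One Element at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit delegated choice with inspection cost (DCIC), in which a principal chooses among alternatives on the advice of a strategic agent and pays for each value that she verifies. Hajiaghayi, Krysta, Mahdavi, and Shin (EC'25) proved that, when delegation is free, the better of a blind choice and a single inspected proposal is a $3$-approximation. Their bound on the optimum sorts the alternatives by cost, builds an adversarial agent from that order, and compares his best responses with an auxiliary strategy.

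We give a short, self-contained proof that needs none of these steps. Fix all values but one. The remaining alternative is then either never selected without inspection, or selected whenever it is not inspected. In each case one line bounds its contribution. The argument applies to every agent with fixed strict preferences, even if the competing mechanism knows them. With a different threshold, it also improves the ratio from $3$ to $9/4$. We include short proofs of the extensions to costly delegation and to monotone inspection costs.
\end{abstract}

\section{Introduction}

In delegated choice, a principal must pick one of several alternatives whose values are known only to an agent with interests of his own \citep{holmstrom,av}. If she can check a proposal for free, a threshold rule earns her half of the expected maximum value \citep{kk}. \citet{hkms}, henceforth HKMS, asked what happens when each check has a price. In their model, DCIC, the principal may inspect any alternatives she likes after hearing from the agent, and may select one that she has not inspected. Without the agent, this is Pandora's box with nonobligatory inspection (PNOI) \citep{doval}.

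The main theorem of HKMS is a $3$-approximation to the optimal mechanism when consulting the agent is free. The difficulty lies in bounding that optimum. The agent's signal depends on all the values, so an alternative selected without inspection can be worth far more than its mean.

This paper gives a simpler proof of the theorem. We bound the contribution of each alternative separately, net of its own inspection cost, and add up the bounds. Section~\ref{sec:overview} compares the two proofs and discusses earlier work. Section~\ref{sec:model} defines the model. The whole proof of the theorem is in Section~\ref{sec:free}, and Section~\ref{sec:costly} treats costly delegation. The appendix proves two further propositions, on which the theorems do not depend.

\section{Our results and techniques}\label{sec:overview}

Alternative $i\in[n]$, also called an element, has an independent value $X_i\ge0$ and an inspection cost $c_i\ge0$. Let $A_i$ and $I_i$ indicate that it is selected and inspected, respectively. Throughout,
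\[
 \mu=\max_{i}\E[X_i],\qquad W=\E\Big[\max_i\,(X_i-c_i)^+\Big].
\]
A blind choice earns $\mu$, and a standard threshold argument earns $W/2$. The task is to prove that the optimum satisfies
\begin{equation}\label{eq:goal}
 \Opt\le\mu+W.
\end{equation}

\subsection{The earlier approach: overinspection}

HKMS show that uninspected selections alone can contribute $\Omega(n)\cdot\mu$, which obstructs the usual box-by-box analysis of Pandora's problem. They therefore classify selections by \emph{overinspection}, that is, by whether some element at least as costly as the selected one was inspected. They take an agent who prefers cheaper elements and define an auxiliary strategy for him, which need not be a best response. They show that this strategy collects at least as much value without overinspection as any best response. An exchange argument then shows that, under this strategy, selecting $i$ without overinspection is independent of $X_i$. A second lemma combines the two classes of selections to obtain~\eqref{eq:goal}. We know of no other proof in the literature.

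\subsection{Costless delegation}

\begin{restated}[HKMS]
If delegation is free, then running the blind choice when $\mu\ge W/2$, and the single-proposal mechanism with inspection and threshold $W/2$ otherwise, is a $3$-approximation for DCIC.
\end{restated}

Our point is that a box-by-box analysis does work, provided each element keeps its own inspection cost. Fix all values except $X_i$, and suppose that the agent gets $i$ selected without inspection for some value of $X_i$. He can then do so for every value. The principal can avoid $i$ when it is bad only by paying $c_i$ to inspect it. This payment cancels her gain from the part of $X_i$ below $c_i$, and the part above $c_i$ is already counted in $W$.

The argument never compares the costs of two elements, and it works with the agent's actual best response. It also proves more. The bound $\mu+W$ holds for \emph{every} agent with fixed strict preferences, so the guarantee extends to a benchmark that knows those preferences. Changing the threshold gives a $9/4$-approximation (Proposition~\ref{prop:better}).

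HKMS have a corollary for monotone, possibly nonadditive, inspection costs. Such costs cannot be split among the elements, so there we keep their agent and shorten their argument with a stopping time (Proposition~\ref{prop:monotone}).

\subsection{Costly delegation}

Suppose that delegation costs $\cdel$, and let $P$ be the optimal PNOI value. The same lemmas give the two guarantees that HKMS prove in this setting (Theorem~\ref{thm:costly}). The ratio is $(3-4\alpha)/(1-2\alpha)$ if $\cdel=\alpha W$ with $\alpha<1/2$, and it is $2+\varepsilon$ if $\cdel\ge W-P$. Their printed statement of the second guarantee differs from what their proof establishes. We prove the latter; see Remark~\ref{rem:printed}.

\subsection{Related Works}

The model, the mechanism of Theorem~\ref{thm:three}, and inequality~\eqref{eq:goal} are due to \citet{hkms}. Their proof also uses the fact that a signal has the same effect after an uninspected value is changed. See \citet{hs} for a guide to algorithmic delegation.

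Lemma~\ref{lem:dichotomy} applies, one coordinate at a time, a classical observation of \citet{townsend}: under deterministic verification, incentives force the outcome to be constant across unverified states. Costly verification without transfers is studied by \citet{bdl} and \citet{hy}. Capping a value and accounting for each box separately follows \citet{kww} and \citet{bk}, although our cap is the inspection cost and not the index of \citet{weitzman}. Our contribution is to combine these ideas into a proof of~\eqref{eq:goal}, and to derive the stronger guarantees above.

Lemma~\ref{lem:threshold} is not new. It is the prophet inequality argument of \citet{sc}, used with the half-mean threshold as in \citet{kw}. \citet{kk} brought prophet inequalities to delegation, and \citet[Section~4]{abhm} use a pointwise bound of the same form for combinatorial delegation. We include the proof to keep the paper self-contained.

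\section{Problem Setup}\label{sec:model}

We use the model of HKMS. The values $X_1,\dots,X_n$ are independent and nonnegative, with finite means. The principal knows their distributions and the costs. Selecting $i$ gives her $X_i$ and gives the agent $Y_i\ge0$. Selecting nothing, denoted by $\perp$, gives both zero. The agent sees all the $X_i$ and $Y_i$. The principal learns $X_i$ by inspecting $i$ at cost $c_i$.

\begin{definition}[Mechanism]
An \emph{inspection policy} inspects elements one by one and ends with an \emph{outcome} in $[n]\cup\{\perp\}$, which may be an uninspected element. Each step is a deterministic function of what the policy has observed. A \emph{mechanism} either runs one policy directly, or pays $\cdel$ and delegates. In the latter case it commits to a policy for each signal in some set, and the agent chooses the signal.
\end{definition}

As in HKMS, mechanisms are deterministic, and the agent maximizes his utility and breaks ties in the principal's favor. Apart from the delegation fee, the principal's utility is
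\[
 U=\sum_{i}(A_iX_i-I_ic_i),\qquad\text{where }\sum_iA_i\le1.
\]
When bounding $U$, we regard a policy run directly as a mechanism with a single signal. All strategies and events are taken to be measurable, which is automatic for finite supports.

The \emph{value} of a mechanism is the infimum, over the distributions of the agent's utilities, of $\E[U]$ less any delegation fee. Let $\Opt$ be the supremum of these values. A mechanism is a \emph{$\rho$-approximation} if its value is at least $\Opt/\rho$. We call an agent \emph{strict} if $Y_1,\dots,Y_n$ are distinct positive constants, for example $Y_i=i$. A strict agent is never indifferent between two different outcomes.

\begin{definition}[Two simple mechanisms]
The \emph{blind choice} selects an element of mean $\mu$ without delegating or inspecting. In the \emph{single-proposal mechanism with inspection} (SPMI) with threshold $\tau\ge0$, the agent proposes an element or $\perp$. A proposed element $i$ is inspected, and is selected if it is \emph{eligible}, meaning that $X_i-c_i\ge\tau$. Nothing else is inspected or selected.
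\end{definition}

For explicitly given finite distributions, $\mu$ and $W$ are computable in polynomial time.

\section{Main Results}

\subsection{$3$-approximation when delegation is free}\label{sec:free}

The upper bound uses the agent's incentives only through the following lemma.

\begin{lemma}\label{lem:dichotomy}
Fix a mechanism, a best-responding strict agent, an element $i$, and the values $X_j$ for $j\ne i$. Then
\[
 \text{(a) } A_i\le I_i\text{ for all values of }X_i,
 \qquad\text{or}\qquad
 \text{(b) } A_i\ge1-I_i\text{ for all values of }X_i.
\]
\end{lemma}

\begin{proof}
Take two values of $X_i$ at which $i$ is not inspected. The signal sent at either value produces the same outcome if it is sent at the other, because its policy never reads $X_i$. Both signals are best responses, so the agent likes the two outcomes equally. Since he is strict, they coincide. Hence all values of $X_i$ with $I_i=0$ lead to one outcome. If that outcome is $i$, then (b) holds. Otherwise, or if there are no such values, (a) holds.
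\end{proof}

\begin{lemma}\label{lem:upper}
For every mechanism and every best-responding strict agent, $\E[U]\le\mu+W$.
\end{lemma}

\begin{proof}
Let $V_i=\min(X_i,c_i)$ and $v_i=\E[V_i]$, so that $v_i\le c_i$ and $v_i\le\mu$. Write $\E_i$ for the expectation over $X_i$ with the other values fixed. By independence, $\E_i[V_i]=v_i$. We claim that
\begin{equation}\label{eq:local}
 \E_i[A_iV_i-I_ic_i]\le\mu\,\E_i[A_i].
\end{equation}
In case (a) of Lemma~\ref{lem:dichotomy}, the left side is at most zero because $V_i\le c_i$. In case (b),
\[
 \E_i[A_iV_i-I_ic_i]\le\E_i[V_i-I_iv_i]=v_i\,\E_i[1-I_i]\le\mu\,\E_i[A_i].
\]
Now average~\eqref{eq:local} over the other values and sum over $i$. Since $X_i=V_i+(X_i-c_i)^+$ and $\sum_iA_i\le1$,
\[
 \E[U]=\sum_i\E[A_iV_i-I_ic_i]+\E\Big[\sum_iA_i(X_i-c_i)^+\Big]\le\mu+W.\qedhere
\]
\end{proof}

It remains to recall the threshold argument. Put $e(\tau)=\sum_i\E[(X_i-c_i-\tau)^+]$.

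\begin{lemma}\label{lem:threshold}
Against every agent, the SPMI with threshold $\tau\ge0$ has $\E[U]\ge\min(\tau,e(\tau))$. In particular, the threshold $W/2$ gives $\E[U]\ge W/2$.
\end{lemma}

\begin{proof}
If the agent does not propose an eligible element, he gets zero. In that case $\perp$ and all eligible proposals are also best responses, and the tie-breaking rule gives the principal at least what any of them would. Thus $U\ge0$ always, and if eligible elements exist, then $U\ge X_i-c_i$ for one of them. Checking the cases of zero, one, and several eligible elements gives
\[
 U\ge\tau\,\ind{\text{some element is eligible}}
 +\sum_i(X_i-c_i-\tau)^+\,\ind{\text{no $j\ne i$ is eligible}}.
\]
Let $q$ be the probability that no element is eligible. The last indicator is independent of $X_i$ and has mean at least $q$, so $\E[U]\ge(1-q)\tau+q\,e(\tau)\ge\min(\tau,e(\tau))$. Finally, $\max_i(X_i-c_i)^+\le\tau+\sum_i(X_i-c_i-\tau)^+$ gives $W\le\tau+e(\tau)$, and hence $e(W/2)\ge W/2$.
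\end{proof}

\begin{theorem}[HKMS]\label{thm:three}
If $\cdel=0$, then running the blind choice when $\mu\ge W/2$, and the SPMI with threshold $W/2$ otherwise, is a $3$-approximation for DCIC.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:threshold}, this mechanism has value at least $m=\max(\mu,W/2)$. Lemma~\ref{lem:upper}, applied to any strict agent, gives $\Opt\le\mu+W\le3m$.
\end{proof}

The proof shows that even a mechanism designed for a known strict agent earns at most $3m$. Strictness cannot be dropped from this stronger statement: an agent who is indifferent among all outcomes would point out the best element for free.

The next two propositions are proved in Appendix~\ref{app}. The first is the extension of HKMS to combinatorial costs.

\begin{proposition}[HKMS]\label{prop:monotone}
Suppose that inspecting a set $S$ costs $c(S)$, where $c$ is monotone and $c(\emptyset)=0$. Then Theorem~\ref{thm:three} holds with $c_i=c(\{i\})$.
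\end{proposition}

The second returns to additive costs. The function $e$ is continuous, nonnegative, and nonincreasing, so there is a unique $\tau^*\ge0$ with $e(\tau^*)=\tau^*$. For finite supports, $e$ is piecewise linear and $\tau^*$ is computable in polynomial time.

\begin{proposition}\label{prop:better}
If $\cdel=0$, then running the blind choice when $\mu\ge\tau^*$, and the SPMI with threshold $\tau^*$ otherwise, is a $9/4$-approximation for DCIC.
\end{proposition}

HKMS show that the ratio $3$ is tight for the rule that compares $\mu$ with $W/2$. Proposition~\ref{prop:better} uses a different rule, so the two results are consistent.

\subsection{Constant factor approximation with a delegation cost}\label{sec:costly}

Recall that $P$ is the optimal expected utility without delegation. For every fixed $\delta>0$, a PNOI policy with expected utility at least $(1-\delta)P$ can be computed in polynomial time \citep{fll,bc}. As in HKMS, this approximation scheme supplies the policy in the next theorem. The proof uses nothing else about it.

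\begin{theorem}\label{thm:costly}
Let $0<\varepsilon\le1$, and take a PNOI policy with expected utility $\pi\ge P/(1+\varepsilon)$. Run the blind choice, the SPMI with threshold $W/2$, or this policy, according to which of $\mu$, $W/2-\cdel$, and $\pi$ is largest.
\begin{enumerate}
\item If $\cdel=\alpha W$ with $0\le\alpha<1/2$, this is a $(3-4\alpha)/(1-2\alpha)$-approximation.
\item If $\cdel\ge W-P$, this is a $(2+\varepsilon)$-approximation.
\end{enumerate}
\end{theorem}

\begin{proof}
The mechanism has value at least $m=\max(\mu,W/2-\cdel,\pi)$. A competitor that does not delegate earns at most $P\le2m$, which is within both ratios. By Lemma~\ref{lem:upper}, one that delegates has value at most $m+(W-\cdel)$. In the first case,
\[
 W-\cdel=(1-\alpha)W\le\frac{1-\alpha}{1/2-\alpha}\,m,
 \qquad\text{and}\qquad
 1+\frac{1-\alpha}{1/2-\alpha}=\frac{3-4\alpha}{1-2\alpha}.
\]
In the second case, $W-\cdel\le P\le(1+\varepsilon)m$.
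\end{proof}

\begin{remark}\label{rem:printed}
In the arXiv version of HKMS, the second part is printed with the hypothesis $\cdel\ge W-2P$ and the ratio $2-\varepsilon$ for every $\varepsilon>0$. This cannot hold literally, since no ratio is below $1$. Their proof assumes $\cdel\ge W-P$ and arrives at $1+1/(1-\varepsilon)$, which is the guarantee stated above after renaming $\varepsilon$. Under the printed hypothesis, our proof gives $3+2\varepsilon$. We do not know whether $2+\varepsilon$ holds there.
\end{remark}

\section{Concluding Remarks}

Lemma~\ref{lem:dichotomy} depends on the mechanism being deterministic. A principal who randomizes can inspect an element with small probability and punish a false report, and then the two cases are no longer exhaustive. The question of HKMS about randomized mechanisms therefore needs another idea. It would also be interesting to know whether the ratio $9/4$ is achievable for monotone costs.

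\appendix
\section{Remaining Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:monotone}}

The agent and the idea of the case distinction below come from HKMS. A stopping time replaces their auxiliary strategy and exchange argument.

\begin{proof}
Our mechanism inspects at most one element, so its value is still at least $\max(\mu,W/2)$. It suffices to prove~\eqref{eq:goal}. Number the elements so that $c_1\le\dots\le c_n$, take constants $Y_1>\dots>Y_n>0$, and fix any mechanism.

Call $i$ \emph{available} if some signal leads to selecting $i$ with all inspections confined to $\{1,\dots,i-1\}$. Let $T$ be the least available index, with $X_T=0$ if there is none. The availability of $i$ depends only on $X_1,\dots,X_{i-1}$, and hence so does the event $T=i$. Therefore $\E[X_T]=\sum_i\Pr[T=i]\,\E[X_i]\le\mu$.

Suppose that the agent's best response selects $k$. If some $j\ge k$ is inspected, monotonicity bounds the principal's utility by $X_k-c_j\le X_k-c_k$. Otherwise $k$ is available, and $k=T$ because the agent would prefer any smaller available index. Her utility is then at most $X_T$. If nothing is selected, it is at most zero. In all cases it is at most $X_T+\max_i(X_i-c_i)^+$, whose expectation is at most $\mu+W$.
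\end{proof}

\subsection{Proof of Proposition~\ref{prop:better}}

\begin{proof}
By Lemma~\ref{lem:threshold}, the mechanism has value at least $t=\max(\mu,\tau^*)$. Fix any competing mechanism and a strict agent. We follow the proof of Lemma~\ref{lem:upper} with the higher cap $V_i=\min(X_i,c_i+t)$. Fix the values other than $X_i$, and put
\[
 p=\E_i[A_i],\qquad r=\E_i[I_i],\qquad L=\E_i[A_iV_i-I_ic_i].
\]
We claim that $L\le\frac54tp$. Since $V_i\le c_i+t$, we have $L\le pt+(p-r)c_i$, which settles the case $r\ge p$. If $r<p$, then case (a) of Lemma~\ref{lem:dichotomy} fails. So $r\ge1-p$, and consequently $p>1/2$. Using also $\E[V_i]\le\mu\le t$, we obtain
\[
 L\le pt+(2p-1)c_i\qquad\text{and}\qquad L\le t-(1-p)c_i.
\]
Multiply these by $1-p$ and $2p-1$, respectively, and add. The cost cancels, leaving
\[
 pL\le(3p-p^2-1)\,t=\Big(\tfrac54p^2-\big(\tfrac32p-1\big)^2\Big)t\le\tfrac54p^2t,
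\]
which proves the claim. Now average over the other values and sum over $i$. Since $X_i=V_i+(X_i-c_i-t)^+$ and $e(t)\le e(\tau^*)=\tau^*\le t$,
\[
 \E[U]\le\tfrac54t+e(t)\le\tfrac94t.\qedhere
\]
\end{proof}

\end{document}
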